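\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\ww}{\omega}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\sHom}{\mathcal{H}om}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{Max Noether's Theorem for Cohen--Macaulay Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maps $\Sym^nH^0(\ww)\to H^0(\ww^n)$ are known to be surjective for every integral nonhyperelliptic curve. We prove that they are surjective for every nonhyperelliptic Cohen--Macaulay curve $C$ such that, for some polarization, the ratio $(p_a+1)/\deg$ is smaller on each proper subcurve than on $C$. The curve may be reducible, nonreduced and nowhere Gorenstein. Except for rational nearly normal curves, even the maps $H^0(\ww)^{\otimes n}\to H^0(\ww^{\otimes n})$ are surjective, torsion included. The strict inequality cannot be replaced by a weak one, nor by numerical $3$-connectedness.
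\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a projective Cohen--Macaulay curve over an algebraically closed field $k$, with arithmetic genus $g\geq 2$ and dualizing sheaf $\ww$. Write $\ww^n$ for $\Sym^n\ww$ modulo torsion. Max Noether's assertion is that the homomorphisms
$$
\Sym^n H^0(C,\ww)\longrightarrow H^0(C,\ww^n)
$$
are onto for all $n\geq 1$. His theorem \cite[p.\,117]{ACGH} establishes it for nonsingular nonhyperelliptic curves.

The theorem has been extended along two lines. The first keeps $C$ integral and lets the singularities get worse. The Gorenstein case follows from Rosenlicht's work \cite{R}. Martins \cite{M} treated nearly Gorenstein curves and curves with unibranch non-Gorenstein points, and asked about the remaining integral curves. Contiero, Feital and Martins \cite{CFM} allowed two branches, and Gagliardi and Martins \cite{GM} any number. Their common tool is the semigroup of values of a singularity.

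The second line drops integrality and keeps $C$ Gorenstein. Some hypothesis on the subcurves is then unavoidable. One calls $C$ numerically $m$-connected if $\deg(\ww|_B)\geq 2p_a(B)-2+m$ for every proper subcurve $B$. Catanese, Franciosi, Hulek and Reid \cite[Thm.\,3.6]{CFHR} showed that $\ww$ is very ample if $C$ is numerically $3$-connected and is not a double cover of $\pp^1$. Under the same hypotheses, Franciosi and Tenni \cite{FT} proved Noether's assertion for curves on smooth surfaces and for reduced curves with planar singularities.

Here we assume neither that $C$ is integral nor that it is Gorenstein, even at its generic points. We call $C$ \emph{balanced} if, for the degree with respect to some ample invertible sheaf,
\begin{equation}\label{eqint}
\frac{p_a(B)+1}{\deg B}<\frac{g+1}{\deg C}\qquad\text{for every subcurve } B\subsetneq C.
\end{equation}
This is no condition at all on an integral curve. Our main result, Theorem \ref{thmmain}, is the following: \emph{a balanced curve satisfies Max Noether's assertion if and only if it is nonhyperelliptic. Moreover, the maps $H^0(\ww)^{\otimes n}\to H^0(\ww^{\otimes n})$, where no torsion is discarded, are all surjective if and only if it is neither hyperelliptic nor rational nearly normal.} The first statement contains the theorems of \cite{M,CFM,GM} quoted above. The second strengthens them already for integral curves.

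The bound (\ref{eqint}) is sharp. For certain triple structures on a nonsingular curve of genus $\gamma$, our theorem is precisely Castelnuovo's theorem on invertible sheaves of degree at least $2\gamma+1$. Allowing equality in (\ref{eqint}) amounts to allowing degree $2\gamma$, where the conclusion fails (Example \ref{exarope}). Our theorem does not contain that of \cite{FT}, because a numerically $3$-connected curve need not be balanced. But the latter does not extend to arbitrary singularities: Example \ref{exagor} is a numerically $3$-connected Gorenstein curve, with $\ww$ very ample, for which Noether's assertion is false.

As Green and Lazarsfeld did for nonsingular curves \cite{GL}, and Franciosi and Tenni after them, we turn a failure of surjectivity into an extension of sheaves with too many sections. In Section \ref{seccli} we prove the form of Clifford's theorem needed to rule out such an extension. On integral curves and in rank one, the inequality is due to Kempf, who derived it from Hopf's lemma on bilinear maps, and the case of equality to Eisenbud, Harris, Koh and Stillman; see \cite[Appendix]{EKS} and \cite[Sec.\,3]{KM}. For semistable bundles on nonsingular curves see \cite[Thm.\,2.1]{BGN}, and for curves on surfaces \cite{FT2}. We adapt Kempf's argument to sheaves whose rank need not be an integer. The Main Theorem is proved in Section \ref{secmain}. No earlier case of Noether's theorem is used, and the characteristic is arbitrary.

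\section{Generalization of Clifford's inequality}\label{seccli}

A \emph{curve} is a nonempty projective $k$-scheme of pure dimension one without embedded points. A \emph{subcurve} is a closed subscheme which is a curve, and $p_a(B):=1-\chi(\oo_B)$. Let $C$ be a curve with $g:=p_a(C)\geq 2$, and set $\oo:=\oo_C$. All sheaves are coherent. The \emph{torsion} of a sheaf is its largest subsheaf of finite length.

Set $F^\vee:=\sHom(F,\ww)$. We use the following standard facts of duality. For every $F$, the space $\Hom(F,\ww)$ is dual to $H^1(F)$. On torsion-free sheaves, $F\mapsto F^\vee$ is exact and preserves the lengths of the generic stalks, and we have $F^{\vee\vee}=F$ and $h^i(F^\vee)=h^{1-i}(F)$. In particular $\sHom(\ww,\ww)=\oo$. The dualizing sheaf $\ww_B=\oo_B^\vee$ of a subcurve $B$ is the subsheaf of $\ww$ killed by the ideal of $B$.

\begin{dfn}\label{dfnbal}
A \emph{polarization} is a choice of positive rational numbers $w_\xi$, one for each generic point $\xi$ of $C$, such that the function
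$$
\rk F:=\sum_\xi w_\xi\,\mathrm{length}(F_\xi)
$$
satisfies $\rk\oo=1$. We say $C$ is \emph{balanced} if there is a polarization for which
\begin{equation}\label{eqbal}
p_a(B)+1<(g+1)\rk\oo_B\qquad\text{for every subcurve } B\subsetneq C.
\end{equation}
\end{dfn}

This is (\ref{eqint}), with the $w_\xi$ proportional to the degrees of the reduced components. The rank is additive, takes values in a discrete set, and vanishes exactly on sheaves of finite length. Also $\rk\ww=1$.

\begin{dfn}
We say $C$ is \emph{hyperelliptic} if there is a finite flat morphism $C\to\pp^1$ of degree $2$. Following \cite{KM}, we say $C$ is \emph{rational nearly normal} if it is integral and rational, with a single singular point whose maximal ideal equals the conductor.
\end{dfn}

From here to the end of the proof of Theorem \ref{thmmain}, the curve $C$ is balanced and a polarization satisfying (\ref{eqbal}) is fixed.

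\begin{lemma}\label{lemsub}
We have $h^0(\oo)=1$ and $h^0(\ww)=g$. Every nonzero subsheaf $W\subset\ww$ satisfies
$$
h^0(W)+1\leq (g+1)\rk W.
$$
If $\rk W<1$, then the inequality is strict and $h^0(W)\leq g-2$.
\end{lemma}

\begin{proof}
We first show, by induction on the rank, that every subcurve $B\subsetneq C$ satisfies
\begin{equation}\label{eqh1}
h^1(\oo_B)+1<(g+1)\rk\oo_B.
\end{equation}
If $h^0(\oo_B)=1$, this is (\ref{eqbal}). Otherwise the finite $k$-algebra $H^0(\oo_B)$ has nonzero elements $a,a'$ with $aa'=0$. Then $a\oo_B\cong\oo_{B_1}$ for a subcurve $B_1$. The sheaf $\oo_B/a\oo_B$ maps onto $a'\oo_B$, so modulo torsion it is $\oo_{B_2}$ for a subcurve $B_2$. The ranks of $\oo_{B_1}$ and $\oo_{B_2}$ are positive and add up to $\rk\oo_B$. By induction,
$$
h^1(\oo_B)\leq h^1(\oo_{B_1})+h^1(\oo_{B_2})<(g+1)\rk\oo_B-2,
$$
which proves (\ref{eqh1}). If $h^0(\oo)>1$, the same argument with $B=C$ gives $h^1(\oo)<g-1$, whereas $h^1(\oo)=g-1+h^0(\oo)$. So $h^0(\oo)=1$ and $h^0(\ww)=g$. This also settles the case $\rk W=1$.

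Suppose $\rk W<1$. The annihilator of $W$ defines a subcurve $B$, and $W\subset\ww_B$. By Matlis duality the two sheaves agree at the generic points (cf.\ \cite[Lem.\,2.4]{CFHR}). Thus $\rk\oo_B=\rk W$ and $h^0(W)\leq h^1(\oo_B)$, and (\ref{eqh1}) gives the strict inequality.

In this case $C$ is not integral, so each of its reduced irreducible components is a proper subcurve of nonnegative genus. Hence (\ref{eqbal}) gives $(g+1)w_\xi>1$ for all $\xi$. As $\rk W\leq 1-w_\xi$ for some $\xi$, we get $h^0(W)+1<g$.
\end{proof}

\begin{dfn}
A sheaf $F$ is \emph{moderate} if it satisfies the following upper and lower bounds:
\begin{enumerate}
\item[(U)] $\chi(G)<(g+1)\rk G$ for every nonzero subsheaf $G$ of $F$;
\item[(L)] $\chi(G)>-(g+1)\rk G$ for every nonzero quotient $G$ of $F$.
\end{enumerate}
For any sheaf $F$, set $h(F):=h^0(F)+h^1(F)$. For $s\in H^0(F)$, set
$$
s^\perp:=\{y\in\Hom(F,\ww)\mid y(s)=0\}.
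$$
\end{dfn}

Property (U) passes to subsheaves, (L) passes to quotients, and both pass to extensions. A nonzero sheaf of rank $0$ has $\chi>0$. So (U) forces $F$ to be torsion-free. For the same reason, (U) holds if all subsheaves of $F$ have $\chi\leq 0$, and (L) holds if all quotients have $\chi\geq 0$.

For torsion-free $F$ it is enough to test (U) on saturated subsheaves and (L) on torsion-free quotients. Duality exchanges these, so $F^\vee$ is moderate whenever $F$ is.

\begin{lemma}\label{lemmod}
The sheaves $\ww$ and $\oo$ are moderate.
\end{lemma}

\begin{proof}
Lemma \ref{lemsub} gives (U) for $\ww$. Since $\Hom(\ww,\ww)=k$, a proper quotient $G$ of $\ww$ has no nonzero map to $\ww$. So $h^1(G)=0$ and $\chi(G)\geq 0$. As $\chi(\ww)>0$ too, (L) holds. Finally $\oo=\ww^\vee$.
\end{proof}

\begin{lemma}\label{lemspl}
Let $F$ be moderate and let $s\in H^0(F)$ be nonzero with $s^\perp\neq 0$. Then there is an exact sequence
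$$
0\longrightarrow A\longrightarrow F\longrightarrow Q\longrightarrow 0
$$
of nonzero moderate sheaves such that $\Hom(Q,\ww)=s^\perp$.
\end{lemma}

\begin{proof}
Let $N\subsetneq F$ be the intersection of the kernels of the elements of $s^\perp$. Among the sheaves $A$ with $\oo s\subset A\subset N$, choose one with $\chi(A)$ maximal. This is possible because $\chi(A)\leq h^0(F)$. Set $Q:=F/A$. Then $A$ and $Q$ are nonzero and $\Hom(Q,\ww)=s^\perp$. Also, $A$ inherits (U) and $Q$ inherits (L) from $F$.

By maximality, every quotient of $A/\oo s$ has $\chi\geq 0$, so $A/\oo s$ satisfies (L). So does $\oo s$, a quotient of $\oo$. Hence $A$ satisfies (L). Likewise every subsheaf of $N/A$ has $\chi\leq 0$, so $N/A$ satisfies (U). So does $F/N$, a subsheaf of a direct sum of copies of $\ww$. Hence $Q$ satisfies (U).
\end{proof}

The next lemma refines Hopf's inequality $\dim X+\dim Y\leq\dim V+1$.

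\begin{lemma}\label{lemhopf}
Let $X\times Y\to V$, $(x,y)\mapsto xy$, be a bilinear map of nonzero finite-dimensional vector spaces such that $xy\neq 0$ whenever $x\neq 0$ and $y\neq 0$. Fix a nonzero $x\in X$.
\begin{enumerate}
\item[(i)] There is a nonzero $y\in Y$ with $\dim(xY+Xy)=\dim X+\dim Y-1$.
\item[(ii)] If $\dim X\geq 2$, $\dim Y\geq 2$ and $\dim X+\dim Y=\dim V+1$, then there is $y\in Y$ with $\dim(xY\cap Xy)=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\neq 0$, let $\phi_y:X/kx\to V/xY$ be multiplication by $y$, and set
$$
e(y):=\dim\ker\phi_y=\dim(xY\cap Xy)-1.
$$
The bilinear map defines a morphism $\pp(X)\times\pp(Y)\to\pp(V)$ of spaces of lines. It is finite, since it pulls $\oo(1)$ back to an ample sheaf. So the preimage of $\pp(xY)$ has dimension at most $\dim\pp(Y)$. The fiber of this preimage over $[y]\in\pp(Y)$ is a projective space of dimension $e(y)$. Therefore the closed set $\{e\geq j\}$ has codimension at least $j$ in $\pp(Y)$. Taking $j=1$ we get (i).

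In (ii), $\phi_y$ is a square matrix of positive size whose entries are linear in $y$, and $\dim\pp(Y)\geq 1$. So $\{e\geq 1\}$ is a nonempty hypersurface, and it cannot lie in $\{e\geq 2\}$.
\end{proof}

\begin{thm}\label{thmcli}
Every moderate sheaf $F$ satisfies
$$
h^0(F)+h^1(F)\leq (g+1)\rk F.
$$
If equality holds, then $\rk F$ is an integer. If equality holds and $\rk F=1$, then $s^\perp=0$ for every nonzero $s\in H^0(F)$.
\end{thm}

\begin{proof}
We may assume $F\neq 0$, and we use induction on the rank. Set $X:=H^0(F)$ and $Y:=\Hom(F,\ww)$, and write $xy:=y(x)\in H^0(\ww)$.

\smallskip\noindent\emph{Case 1.} $X=0$ or $Y=0$.

Then $h(F)=|\chi(F)|<(g+1)\rk F$ by (U) and (L).

\smallskip\noindent\emph{Case 2.} There is a nonzero $s\in X$ with $s^\perp\neq 0$.

Take $A$ and $Q$ as in Lemma \ref{lemspl}. Both have positive rank, so by induction
$$
h(F)\leq h(A)+h(Q)\leq (g+1)\rk F.
$$
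If equality holds for $F$, it holds for $A$ and $Q$. Their ranks are then positive integers, and $\rk F$ is an integer at least $2$.

\smallskip\noindent\emph{Case 3.} Neither of the above holds.

Choose nonzero $x,y$ as in Lemma \ref{lemhopf}.(i). We have $\oo x\cong\oo_B$ for a subcurve $B$. The ideal of $B$ kills $xY$, so $xY\subset H^0(\ww_B)$. Set
$$
W:=\ww_B+y(F)\subset\ww .
$$
Then $xY+Xy\subset H^0(W)$. Moreover $y$ induces a surjection $F/\oo x\to W/\ww_B$, and $\rk\ww_B=\rk\oo x$. Hence $\rk W\leq\rk F$. By Lemma \ref{lemsub},
$$
h(F)=\dim(xY+Xy)+1\leq h^0(W)+1\leq(g+1)\rk W\leq (g+1)\rk F,
$$
and equality throughout forces $\rk F=\rk W=1$.

\smallskip
Equality in rank $1$ occurs only in Case 3, which gives the last assertion.
\end{proof}

\begin{lemma}\label{lemgen}
The sheaf $\ww$ is generated by its global sections.
\end{lemma}

\begin{proof}
Otherwise there is $F\subset\ww$ of colength $1$ with $h^0(F)=g$. Then $\chi(F)=g-2$ and $h(F)=g+2$. The sheaf $F$ inherits (U) from $\ww$. Let $W\subset F$. If $\rk W=1$, then $F/W$ has finite length. If $\rk W<1$, then $\chi(W)\leq h^0(W)\leq g-2$ by Lemma \ref{lemsub}. Either way $\chi(F/W)\geq 0$. So $F$ is moderate of rank $1$, which contradicts Theorem \ref{thmcli}.
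\end{proof}

\section{Generalization of Noether's assertion (Main Theorem)}\label{secmain}

We now study equality in Theorem \ref{thmcli} and deduce the Main Theorem. Set $V:=H^0(\ww)$.

\begin{dfn}
A \emph{Clifford sheaf} is a moderate sheaf $A$ with $\rk A=1$ and $h(A)=g+1$.
\end{dfn}

By Theorem \ref{thmcli}, a nonzero map from a Clifford sheaf to $\ww$ is injective on global sections.

\begin{lemma}\label{lemtwo}
Let $E$ be a moderate sheaf of rank $2$ with $h^0(E)=h^1(E)=g+1$. For every nonzero $s\in H^0(E)$ there is a Clifford sheaf $A\subset E$ with $h^0(A)=\dim s^\perp$.
\end{lemma}

\begin{proof}
We have $s^\perp\neq 0$ because $\dim\Hom(E,\ww)>\dim V$. Take $A$ and $Q$ as in Lemma \ref{lemspl}. Since $2g+2\leq h(A)+h(Q)$, equality holds in Theorem \ref{thmcli} for both. Their ranks are therefore positive integers, so both are Clifford sheaves. As $\chi(E)=0$, we get
$$
2h^0(A)=g+1+\chi(A)=g+1-\chi(Q)=2h^1(Q)=2\dim s^\perp.
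$$
\end{proof}

\begin{lemma}\label{lemexc}
Suppose there is a Clifford sheaf $A$ with $h^0(A)=2$, or one with $h^0(A)\geq 2$ and $h^1(A)\geq 2$. Then $C$ is hyperelliptic or rational nearly normal.
\end{lemma}

\begin{proof}
Set $X:=H^0(A)$ and $Y:=\Hom(A,\ww)$.

\smallskip\noindent\emph{Step 1.} We may assume $h^0(A)=2$.

Suppose $\dim X\geq 2$ and $\dim Y\geq 2$. By Lemma \ref{lemhopf}.(ii) there are nonzero $x,y$ with $\dim(xY\cap Xy)=2$. The sheaf $E:=A\oplus A^\vee$ satisfies the hypotheses of Lemma \ref{lemtwo}. We have $H^0(E)=X\oplus Y$ and $\Hom(E,\ww)=Y\oplus X$. For $s:=(x,y)$,
$$
s^\perp=\{(y',x')\mid xy'+x'y=0\}\cong xY\cap Xy.
$$
So $E$ contains a Clifford sheaf with $h^0=2$, and we replace $A$ by it. From now on $\dim X=2$, $\dim Y=g-1$ and $\chi(A)=3-g$.

\smallskip\noindent\emph{Step 2.} Every nonzero $x\in X$ gives an injection $\oo\to A$ with cokernel of length $2$, and $X$ generates $A$.

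Write $\oo x\cong\oo_B$. Then $h^0(\ww_B)\geq\dim xY=g-1$, so $B=C$ by Lemma \ref{lemsub}. Thus $A/\oo x$ has rank $0$, and its length is $\chi(A)-\chi(\oo)=2$.

Let $A'\subset A$ be generated by $X$. It strictly contains $\oo x$, since $h^0(\oo)=1$. If $A'\neq A$, then $\chi(A')=2-g$ and $h^1(A')=g$. The dual of $\oo x\subset A'$ is then a subsheaf of $\ww$ of colength $1$ with $g$ independent sections. This contradicts Lemma \ref{lemgen}.

\smallskip\noindent\emph{Step 3.} Conclusion.

Let $U$ be the dense open set where $A$ is invertible. The pencil $X$ defines a morphism $\pi:U\to\pp^1$ whose closed fibers are the zero schemes in $U$ of the nonzero $x\in X$. These sections are nonzerodivisors, so $\pi$ is flat. If $U=C$, every closed fiber has length $2$ and $C$ is hyperelliptic.

Suppose $U\neq C$. A point outside $U$ lies in the support of $A/\oo x$ for every $x$. Since $\pi$ has a nonempty fiber, there is exactly one such point $P$, and the fibers of $\pi$ have length at most $1$. So $\pi$ is \'etale and injective on closed points, hence an open immersion. As $C$ has no embedded points, it is integral and rational, and $P$ is its only singular point.

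Choose a basis $x,x'$ of $X$ such that $x$ vanishes at a point of $U$, and set $t:=x'/x$. Then $k(C)=k(t)$, and $(\oo_P+\oo_Pt)/\oo_P\cong(A/\oo x)_P$ has length $1$. So $t\mm_P\subset\oo_P$. If $t\mm_P=\oo_P$, then $A_P=\oo_Px'$ would be free. Hence $t\mm_P\subset\mm_P$. It follows that $t$ is integral over $\oo_P$ and that $\mm_P$ is an ideal of $\oo_P[t]$. This ring lies between $k[t]$ and $k(t)$, so it is a localization of $k[t]$ and is normal. Thus it is the normalization of $\oo_P$, and $\mm_P$ is the conductor.
\end{proof}

By Lemma \ref{lemgen} there is an exact sequence
\begin{equation}\label{eqM}
0\longrightarrow M\longrightarrow V\otimes\oo\longrightarrow\ww\longrightarrow 0 .
\end{equation}

\begin{lemma}\label{lemker}
Suppose $C$ is neither hyperelliptic nor rational nearly normal. Then
\begin{enumerate}
\item[(i)] the restriction map $V^*\to\Hom(M,\oo)$ is surjective;
\item[(ii)] $H^1(M\otimes\ww^{\otimes n})=0$ for $n\geq 2$.
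\end{enumerate}
\end{lemma}

\begin{proof}
Since $\ww$ is a Clifford sheaf, Lemma \ref{lemexc} shows that $g\geq 3$.

(i) Given $\sigma:M\to\oo$, push (\ref{eqM}) out along $\sigma$ to get
$$
0\longrightarrow\oo\longrightarrow E\stackrel{p}{\longrightarrow}\ww\longrightarrow 0.
$$
We must show that this sequence splits. The map $V\otimes\oo\to\ww$ lifts to $E$, so $h^0(E)=g+1$. As $\chi(E)=0$, also $h^1(E)=g+1$. By Lemma \ref{lemmod}, $E$ is moderate of rank $2$.

For $s\in H^0(E)$, the map $\Hom(E,\ww)\to V$, $y\mapsto y(s)$, is given by a $g\times(g+1)$ matrix whose entries are linear in $s$. The locus where its rank is less than $g$ contains the origin, so it has codimension at most $2$ in $H^0(E)$. Hence there is $s\neq 0$ with $\dim s^\perp\geq 2$. Lemma \ref{lemtwo} gives a Clifford sheaf $A\subset E$ with $h^0(A)\geq 2$. By Lemma \ref{lemexc} we have $h^1(A)\leq 1$, that is, $h^0(A)\geq g$.

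Now $p|_A\neq 0$ because $h^0(\oo)=1$. So $p|_A$ is injective on global sections, and thus maps $H^0(A)$ onto $V$. By Lemma \ref{lemgen}, $p|_A$ is surjective. Its kernel is torsion-free of rank $0$, hence zero. So the sequence splits.

(ii) As $\ww$ is globally generated, we may assume $n=2$. The dual of $H^1(M\otimes\ww\otimes\ww)$ is
$$
\Hom(M\otimes\ww\otimes\ww,\ww)=\Hom(\ww,\sHom(M,\oo)).
$$
Suppose $\psi$ is a nonzero element of this space. By (i) there is a linear map $\beta:V\to V^*$ with $\psi(v)=\beta(v)|_M$ for all $v\in V$. Choose $v$ with $\psi(v)\neq 0$, and set $\lambda:=\beta(v)$. Let $W\subset\ww$ be generated by the hyperplane $\ker\lambda\subset V$. Then
$$
\oo/\lambda(M)\cong (V\otimes\oo)/(M+\ker\lambda\otimes\oo)\cong\ww/W.
$$
Since $h^0(W)\geq g-1$, Lemma \ref{lemsub} shows that this sheaf has finite length. Hence the annihilator of $\psi(v)$ is zero, and $\oo v\cong\oo\psi(v)\cong\oo$.

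This has two consequences. First, $\psi(\ww)$ has rank $1$, so $\psi$ is injective, and therefore $\beta$ is injective. Second, $\ww/\oo v$ has finite length, so $\ww$ is invertible at some closed point. The fiber of $M$ at that point is a hyperplane $H\subset V$.

The composite $V\otimes\oo\stackrel{\beta}{\to}V^*\otimes\oo\to\sHom(M,\oo)$ factors through $\ww$, so it kills $M$. Thus every element of $\beta(H)$ vanishes on $H$. This gives $g-1=\dim\beta(H)\leq 1$, a contradiction.
\end{proof}

\begin{thm}\label{thmmain}
Let $C$ be a balanced Cohen--Macaulay curve of arithmetic genus $g\geq 2$.
\begin{enumerate}
\item[(i)] The homomorphisms
$$
\Sym^nH^0(C,\ww)\longrightarrow H^0(C,\ww^n)
$$
are surjective for all $n\geq 1$ if and only if $C$ is nonhyperelliptic.
\item[(ii)] The homomorphisms
$$
H^0(C,\ww)^{\otimes n}\longrightarrow H^0(C,\ww^{\otimes n})
$$
are surjective for all $n\geq 1$ if and only if $C$ is neither hyperelliptic nor rational nearly normal.
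\end{enumerate}
\end{thm}

\begin{proof}
We consider three cases.

\smallskip\noindent\emph{Case 1.} $C$ is neither hyperelliptic nor rational nearly normal.

For $n\geq 1$, let $K_n$ be the kernel of the surjection $V\otimes\ww^{\otimes n}\to\ww^{\otimes (n+1)}$. It is a quotient of $M\otimes\ww^{\otimes n}$, so $H^1(M\otimes\ww^{\otimes n})\to H^1(K_n)$ is surjective. The composite
$$
H^1(M\otimes\ww^{\otimes n})\longrightarrow H^1(K_n)\longrightarrow V\otimes H^1(\ww^{\otimes n})
$$
is injective. Indeed, for $n=1$ it is dual to the map in Lemma \ref{lemker}.(i), and for $n\geq 2$ its source vanishes by Lemma \ref{lemker}.(ii). So the second arrow is injective, which means that $V\otimes H^0(\ww^{\otimes n})\to H^0(\ww^{\otimes(n+1)})$ is surjective. By induction the maps in (ii) are surjective.

To get the same for (i), we show that $H^0(\ww^{\otimes n})\to H^0(\ww^n)$ is onto for $n\geq 2$. A nonzero map $\ww\to\oo$ would send some global section to $1$. It would then be surjective, hence bijective by rank, which is impossible as $g\neq 1$. So $H^1(\ww\otimes\ww)=0$, and by global generation $H^1(\ww^{\otimes n})=0$.

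The kernel of $\ww^{\otimes n}\to\Sym^n\ww$ is the sum of the images of the endomorphisms $1-\tau$, where $\tau$ permutes the factors. Being a quotient of a direct sum of copies of $\ww^{\otimes n}$, it has no $H^1$. Neither has the kernel of $\Sym^n\ww\to\ww^n$, which has finite length. So both maps are onto on global sections.

\smallskip\noindent\emph{Case 2.} $C$ is hyperelliptic.

Let $\pi:C\to\pp^1$ be the double cover. Then $\pi_*\oo=\oo_{\pp^1}\oplus\oo_{\pp^1}(-g-1)$ and $\ww=\pi^*\oo_{\pp^1}(g-1)$. So $\ww^n=\ww^{\otimes n}$ and
$$
H^0(\ww^n)=H^0(\oo_{\pp^1}(n(g-1)))\oplus H^0(\oo_{\pp^1}(n(g-1)-g-1)).
$$
The second summand is zero for $n=1$, so products of elements of $V$ lie in the first. It is nonzero for $n=3$, so surjectivity fails in both (i) and (ii).

\smallskip\noindent\emph{Case 3.} $C$ is rational nearly normal.

Let $\nu:\pp^1\to C$ be the normalization and $\mm$ the ideal sheaf of the singular point. Then $\mm=\nu_*\oo_{\pp^1}(-Z)$ with $\deg Z=g+1$. The largest $\nu_*\oo_{\pp^1}$-submodule of $\ww$ is $\nu_*\ww_{\pp^1}$, so $\mm\ww\subset\nu_*\ww_{\pp^1}$. Thus $\ww\subset\nu_*L$, where $L:=\ww_{\pp^1}(Z)\cong\oo_{\pp^1}(g-1)$. Comparing dimensions, $V=H^0(L)$. Since $\ww^n\subset\nu_*L^{\otimes n}$ and $\Sym^nV\to H^0(L^{\otimes n})$ is onto, the maps in (i) are surjective.

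On the other hand $H^0(\mm\ww)=0$, so $V$ injects into $\ww/\mm\ww$. Therefore $V^{\otimes 3}$ injects into $\ww^{\otimes 3}/\mm\ww^{\otimes 3}$, and no nonzero section of $\mm\ww^{\otimes 3}$ comes from $V^{\otimes 3}$. Such a section exists, because $\mm\ww^{\otimes 3}$ maps onto $\mm\ww^3=\nu_*(L^{\otimes 3}(-Z))\cong\nu_*\oo_{\pp^1}(2g-4)$ with kernel of finite length. So surjectivity fails in (ii).
\end{proof}

We end by examining the hypothesis: first how to verify it, then how far it can be relaxed.

\begin{rem}\label{rembal}
A numerically $4$-connected Gorenstein curve is balanced. Indeed, $\ww$ is then ample, and for the polarization it defines we have
$$
p_a(B)+1\leq\tfrac12\deg(\ww|_B)=(g-1)\rk\oo_B .
$$

A reduced curve, with any singularities, is balanced if and only if
\begin{equation}\label{eqpar}
\mathrm{length}\big((\oo_{B_1}\oplus\dots\oplus\oo_{B_n})/\oo\big)\geq 2n-1
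\end{equation}
for every partition of its components into $n\geq 2$ subcurves $B_1,\dots,B_n$. This is an inequality of the kind Tutte and Nash-Williams used for graphs. For two components it says that they meet in a scheme of length at least $3$.

To prove the equivalence, set $f(B):=p_a(B)+1$. Then (\ref{eqpar}) reads $\sum f(B_i)<f(C)$, which follows from (\ref{eqbal}). Conversely, suppose $C$ is not balanced. By Farkas's lemma there is a nonempty finite family of proper subcurves $B_j$, with repetitions, which covers every component the same number $N$ of times and satisfies $\sum f(B_j)\geq Nf(C)$.

If two members $B,B'$ share a component and are not nested, replace them by $B\cup B'$ and the union of their common components. The sequence
$$
0\to\oo_{B\cup B'}\to\oo_B\oplus\oo_{B'}\to\oo_{B\cap B'}\to 0
$$
shows that $\sum f(B_j)$ does not decrease. The process stops, since the sum of the squares of the numbers of components goes up. The final family still has a proper member, and it splits into $N$ partitions of $C$. One of these violates (\ref{eqpar}).
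\end{rem}

\begin{exa}\label{exarope}
\emph{Equality cannot be allowed in} (\ref{eqbal}). As in the example of a double curve in \cite[Sec.\,3]{FT}, we transfer the problem to an invertible sheaf on the support. Let $D$ be a nonsingular curve of genus $\gamma\geq 1$, let $L$ be invertible of degree $d\geq 2\gamma$, and set $N:=\ww_D\otimes L^{-1}$. Define $C$ by $\oo=\oo_D\oplus N^{\oplus 2}$, where $N^{\oplus 2}$ is an ideal of square zero. This curve is nowhere Gorenstein, hence nonhyperelliptic, and $g+1=\gamma+1+2\chi(L)$.

Its proper subcurves are $D$, of rank $1/3$, and the curves $B$ of rank $2/3$ with $\oo_B=\oo_D\oplus N'$, where $N'$ is an invertible quotient of $N^{\oplus 2}$. Since $\deg N'\geq\deg N$, we have $p_a(B)+1\leq\gamma+1+\chi(L)$. So $C$ is balanced exactly when $\chi(L)>\gamma+1$, that is, when $d\geq 2\gamma+1$. For $d=2\gamma$, (\ref{eqbal}) holds with $\leq$ in place of $<$.

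We have $\ww=L^{\oplus 2}\oplus\ww_D$. There are local bases $u_1,u_2,z$ of $\ww$ and $\epsilon_1,\epsilon_2$ of $N^{\oplus 2}$ over $\oo_D$ with $\epsilon_iu_j=\delta_{ij}z$ and $\epsilon_iz=0$. In $\ww\otimes\ww$ we get
$$
z\otimes u_1=\epsilon_2u_2\otimes u_1=u_2\otimes\epsilon_2u_1=0,
$$
and likewise every tensor with a factor $z$ vanishes. Hence $\ww^n=\Sym^n(k^2)\otimes L^{\otimes n}$ for $n\geq 2$. So Noether's assertion holds for $C$ if and only if all the maps $\Sym^nH^0(L)\to H^0(L^{\otimes n})$ are surjective.

For $d\geq 2\gamma+1$, Theorem \ref{thmmain} thus becomes Castelnuovo's theorem. Now let $D$ have type $(2,4)$ on a nonsingular quadric in $\pp^3$, and let $L:=\oo_D(1)$. Then $\gamma=3$ and $d=6=2\gamma$. The map $\Sym^2H^0(L)\to H^0(L^{\otimes 2})$ has a nonzero kernel, and both spaces have dimension $10$. So Noether's assertion fails for $C$.
\end{exa}

\begin{exa}\label{exagor}
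\emph{Numerical $3$-connectedness is not enough, even for Gorenstein curves.} Let $D$ be a nonsingular plane cubic, $L:=\oo_D(1)$, and $F$ the kernel of $H^0(L)\otimes\oo_D\to L$. Then $F$ is a bundle of rank $2$ with $\wedge^2F=L^{-1}$ and $H^0(F)=0$. The dual of a line subbundle of $F$ is globally generated and nontrivial, so it has degree at least $2$. Hence $F$ is stable, and $N:=F\oplus F$ is semistable of slope $-3/2$.

Define $C$ by the graded algebra
$$
\oo=\oo_D\oplus N\oplus L^{-1},
$$
in which the product $N\times N\to L^{-1}$ is the perfect symmetric pairing
$$
(a,b)\cdot(a',b'):=a\wedge b'+a'\wedge b.
$$
Then $\ww=\sHom_{\oo_D}(\oo,\oo_D)\cong\oo\otimes_{\oo_D} L$. So $C$ is Gorenstein, of genus $10$ and multiplicity $6$, and in particular nonhyperelliptic.

At the generic point, the ideal of a proper subcurve $B$ lies between the socle and the maximal ideal. So $\oo_B=\oo_D\oplus N'$, where $N'$ is a quotient bundle of $N$, say of rank $j\geq 0$ on $D$. By semistability,
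$$
\deg(\ww|_B)-(2p_a(B)-2)=3(j+1)+2\deg N'\geq 3 .
$$
Thus $C$ is numerically $3$-connected, and $\ww$ is very ample by the theorem of \cite{CFHR} stated in the Introduction.

The multiplication $H^0(\ww)\otimes H^0(\ww)\to H^0(\ww^2)$ respects the grading. In degree one, its cokernel consists of two copies of the cokernel of
$$
H^0(L)\otimes H^0(F\otimes L)\longrightarrow H^0(F\otimes L^{\otimes 2}).
$$
Since $F\otimes L\cong F^*$ and $h^1(F^*)=h^0(F)=0$, this last cokernel is $H^1(F\otimes F^*)$. It is dual to $\Hom(F,F)$, so it is nonzero. Therefore Noether's assertion fails for $n=2$.
\end{exa}

\end{document}
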